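\documentclass[a4paper,12pt]{article}
\usepackage{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\title{A direct proof of the error bounds for discrete averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\keywords}[1]{{\small\textbf{\textit{Keywords:}} #1}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm e}
\newcommand\id{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Discrete averaging assigns a vector field to a near-identity map by taking the
initial velocity of the polynomial that interpolates a piece of an orbit.
Gelfreich and Vieiro proved that, for an analytic map, the time-one flow of this
field approximates the map with an explicit, exponentially small error.
We give a short proof of their theorem, with all its constants, by showing that
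the interpolating polynomial is itself an approximate trajectory of the field.
The proof rests on the Cauchy estimate and the remainder formula for polynomial
interpolation. It needs neither a formal embedding into a flow nor an auxiliary
family of maps. The same argument doubles the constant in the exponent and
applies to maps of finite smoothness.
\end{abstract}

\keywords{discrete averaging, Neishtadt's theorem, interpolating vector fields}

\section{Introduction}

Maps close to the identity arise as return maps of rapidly forced systems, as
iterates of a map near a resonance, and as steps of numerical integrators.
Their long term dynamics is usually studied by comparison with an autonomous
flow, and the error made in a single step determines for how long the integrals
of that flow remain useful.

For analytic families this error can be made exponentially small in the
parameter. Neishtadt \cite{Neishtadt84} obtained this result by averaging a
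time-periodic suspension. Benettin and Giorgilli \cite{BenettinG94} derived it
from estimates for the formal interpolating vector field, and related proofs
were developed in the backward error analysis of numerical methods
\cite{HairerL97,Reich99}.

Gelfreich and Vieiro \cite{GelfreichV18} proposed to read the vector field off
the orbit: one draws a polynomial curve $P$ through $m+1$ consecutive iterates
of a point $x=P(0)$ and sets $X_m(x)=\dot P(0)$. In
\cite[Theorem~3]{GelfreichV26} they prove a refinement of Neishtadt's theorem
for these fields. It concerns a single map $F$ that is $\epsilon$-close to the
identity in a complex $\delta$-neighbourhood of a set. It bounds the distance
from $F$ to the time-one map of $X_m$ explicitly, and for a suitable $m$ the
bound is $3\epsilon\exp(-\delta/(6\e\epsilon))$. The theorem also appears in
their note \cite{GelfreichV24b}, and a symplectic version is the basis of their
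proof of the Nekhoroshev theorem \cite{GelfreichV24a}.

The proofs in these three papers follow one plan. The map is included in a
family depending on a complex parameter $\mu$. A second vector field is
constructed recursively in powers of $\mu$, so that its flow matches the family
up to order $m$, and $X_m$ is shown to have the same $m$-jet as this field.
The maximum modulus principle in $\mu$ is then applied twice, to the finite
differences of the orbit and to the approximation error.

In this paper we prove the theorem without the family, the second vector field
or the comparison of jets. The curve $P$ already joins $x$ to $F(x)$ in unit
time, so it is enough to check that it almost solves the equation
$\dot y=X_m(y)$. Our observation is that $X_m(P(t))$ and $\dot P(t)$ are both
sums of $m$ terms, and that {\em each term of the second sum is an interpolating
polynomial for the corresponding term of the first}. Their difference is
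therefore a sum of ordinary interpolation errors.

The tools we use are classical. Repeated Cauchy estimates on shrinking domains
are standard in this subject, see e.g.\ \cite{BenettinG94}. The idea of
substituting an interpolant of a discrete trajectory into a differential
equation and measuring the defect is used for error estimation in numerical
analysis, notably by Zadunaisky \cite{Zadunaisky76}. The closest argument known
to us is in \cite[Section~2]{GelfreichV18}, where the interpolation remainder is
combined with a Cauchy estimate in time. There it is applied to a trajectory of
the averaged field, whose existence is taken from Neishtadt's theorem. Here no
approximating flow has to be known in advance.

In Section~\ref{Se:discreteav} we recall the interpolating vector fields and
express the defect of $P$ through interpolation errors.
Section~\ref{Se:analytic} contains the statement and the proof of the theorem.
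In Section~\ref{Se:smooth} we apply the same argument to maps of finite
smoothness.

\section{Discrete averaging\label{Se:discreteav}}

\subsection{Interpolating vector fields}

Let $F$ be a map from a subset of $\C^d$ or $\R^d$ into the same space, and let
$|\cdot|$ be the maximum norm. Put $\Delta_0=\id$ and
$\Delta_{k+1}=\Delta_k\circ F-\Delta_k$. Fix $m\ge1$ and a point $x$ whose first
$m$ iterates are defined. By Newton's formula,
\begin{equation}\label{Eq:P}
P(t)=x+\sum_{k=1}^m\binom tk\Delta_k(x),
\qquad \binom tk=\frac{t(t-1)\cdots(t-k+1)}{k!},
\end{equation}
is the polynomial of degree at most $m$ with $P(j)=F^j(x)$ for $j=0,\dots,m$.
Its velocity at $t=0$ defines the {\em interpolating vector field\/} of order
$m$,
\begin{equation}\label{Eq:X}
X_m(x)=\sum_{k=1}^m\frac{(-1)^{k-1}}{k}\Delta_k(x).
\end{equation}
We write $\Phi^t_{X_m}$ for its flow.

\subsection{The interpolating polynomial as an approximate trajectory}

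Let $I=[0,\max\{1,m-1\}]$ and $1\le n\le m$. We recall the remainder formula for
polynomial interpolation: if a polynomial $Q$ of degree less than $n$ agrees
with $h\in C^n(I)$ at the points $0,\dots,n-1$, then
\begin{equation}\label{Eq:remainder}
|h(t)-Q(t)|\le\left|\binom tn\right|\max_I\bigl|h^{(n)}\bigr|
\le\frac tn\max_I\bigl|h^{(n)}\bigr|
\qquad\text{for $0\le t\le1$}.
\end{equation}
For a vector valued $h$ with components $h_i$, this follows from the real scalar
case applied to $\operatorname{Re}(\theta h_i)$ with $|\theta|=1$.

\begin{lemma}[Defect of the interpolating polynomial]\label{Le:defect}
Suppose that $\Delta_k\circ P\in C^{m-k+1}(I)$ for $k=1,\dots,m$. Then the
defect $R(t)=X_m(P(t))-\dot P(t)$ satisfies
\begin{equation}\label{Eq:defect}
|R(t)|\le t\sum_{k=1}^m
\frac{\max_I\bigl|(\Delta_k\circ P)^{(m-k+1)}\bigr|}{k\,(m-k+1)}
\qquad\text{for $0\le t\le1$}.
\end{equation}
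\end{lemma}

\begin{proof}
Let $Q_0=P$ and $Q_{k+1}(t)=Q_k(t+1)-Q_k(t)$. Newton's formula based at $t$
reads $P(t+s)=\sum_{k=0}^m\binom skQ_k(t)$. We differentiate it with respect to
$s$ at $s=0$ and subtract the result from \eqref{Eq:X} evaluated at $P(t)$:
\[
R(t)=\sum_{k=1}^m\frac{(-1)^{k-1}}{k}\Bigl(\Delta_k(P(t))-Q_k(t)\Bigr).
\]
The polynomial $Q_k$ has degree at most $m-k$. For $j=0,\dots,m-k$, both
$Q_k(j)$ and $\Delta_k(P(j))$ are equal to the $k$-th difference of the sequence
$F^j(x),\dots,F^{j+k}(x)$. Hence \eqref{Eq:remainder} with $n=m-k+1$ applies to
the $k$-th term.
\end{proof}

\section{Uniform bounds for analytic maps\label{Se:analytic}}

Let $D_0\subset\C^d$ be any set. For $r>0$ we denote its open $r$-neighbourhood
by $D_r$, and $\|\cdot\|_{D_r}$ stands for the supremum norm on $D_r$. Let
\[
c_0=\frac1{6\e},\qquad M=\left\lfloor\frac{c_0\delta}{\epsilon}\right\rfloor+1 .
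\]
The following statement is Theorem~3 of \cite{GelfreichV26}, with the addition
of the sharper intermediate bound in \eqref{Eq:order-m}.

\begin{thm}\label{Thm:main}
Let $\epsilon,\delta>0$ and $\epsilon/\delta\le c_0$. Suppose that
$F:D_\delta\to\C^d$ is analytic and $\|F-\id\|_{D_\delta}\le\epsilon$. Then
$\|X_1\|_{D_\delta}\le\epsilon$ and
\begin{equation}\label{Eq:order-1}
\bigl\|\Phi^1_{X_1}-F\bigr\|_{D_0}\le 2\epsilon^2/\delta .
\end{equation}
If $2\le m\le M$, then $\|X_m\|_{D_{\delta/3}}\le2\epsilon$ and
\begin{equation}\label{Eq:order-m}
\bigl\|\Phi^1_{X_m}-F\bigr\|_{D_0}
\le \epsilon\, m!\left(\frac{6\epsilon}{\delta}\right)^m
\le 3\epsilon\left(\frac{6(m-1)\epsilon}{\delta}\right)^m .
\end{equation}
In particular,
\begin{equation}\label{Eq:exp}
\bigl\|\Phi^1_{X_M}-F\bigr\|_{D_0}\le3\epsilon\exp(-c_0\delta/\epsilon).
\end{equation}
\end{thm}

\begin{proof}
The statement is invariant under scaling of $\C^d$, so we take $\delta=1$.
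Let $1\le m\le M$. Since $6\e>16$, both $\epsilon$ and $(m-1)\epsilon$ are less
than $1/16$. We use the Cauchy estimate in the following form: an analytic map
bounded by $K$ in an open ball of radius $\rho+\sigma$ has Lipschitz constant at
most $K/\sigma$ in the concentric closed ball of radius $\rho$.

\noindent{\bf 1. Bounds for $\Delta_k$ and $X_m$.}
The map $F$ moves points by at most $\epsilon$, so for an analytic $g$ and
$r+\epsilon+\sigma\le1$
\[
\|g\circ F-g\|_{D_r}\le\frac\epsilon\sigma\,\|g\|_{D_{r+\epsilon+\sigma}} .
\]
Let $0\le r\le 2/5$ and $1\le k\le m-1$. We start from
$\|\Delta_1\|_{D_1}\le\epsilon$ and apply this inequality $k$ times, with
$k(\epsilon+\sigma)=1-r$. It follows that $\Delta_{k+1}$ is analytic in
$D_{2/5}$ and
\[
\|\Delta_{k+1}\|_{D_r}\le\epsilon\left(\frac{k\epsilon}{1-r-k\epsilon}\right)^k .
\]
The denominator exceeds $15/16$ for $r=0$ and $1/2$ for $r=2/5$.
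As $k^k\le\e^kk!$ and $16\e/15<3$, we get for $0\le k\le m-1$
\begin{equation}\label{Eq:differences}
\|\Delta_{k+1}\|_{D_0}\le\epsilon\,k!\,(3\epsilon)^k,
\qquad
\|\Delta_{k+1}\|_{D_{2/5}}\le\epsilon\,(2k\epsilon)^k\le\epsilon\,k!\,(6\epsilon)^k,
\end{equation}
where $0^0=1$. Since $2k\epsilon<1/8$,
\begin{equation}\label{Eq:sum}
\|X_m\|_{D_{2/5}}\le\sum_{k=1}^m\|\Delta_k\|_{D_{2/5}}\le2\epsilon .
\end{equation}
Together with $X_1=F-\id$, this proves the bounds for the vector fields.

\noindent{\bf 2. The polynomial at complex times.}
Fix $x\in D_0$ and let $P$ be given by \eqref{Eq:P}. Let $U\subset\C$ be the
neighbourhood of $I$ of radius $1/(6\epsilon)$. For $t\in U$ and $j\in I$ we
have $|t-j|\le\frac1{6\epsilon}+\frac1{16\epsilon}=\frac{11}{48\epsilon}$, and
the first bound in \eqref{Eq:differences} gives
\[
|P(t)-x|\le\sum_{k=1}^m\frac1{k!}\left(\frac{11}{48\epsilon}\right)^k
\epsilon\,(k-1)!\,(3\epsilon)^{k-1}
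\le\frac13\sum_{k=1}^\infty\frac1k\left(\frac{11}{16}\right)^k
=\frac13\log\frac{16}5<\frac25 .
\]
Thus $P(U)\subset D_{2/5}$.

\noindent{\bf 3. The defect.}
By Step~2, the function $\Delta_k\circ P$ is analytic in $U$, where
\eqref{Eq:differences} bounds it by $\epsilon\,(k-1)!\,(6\epsilon)^{k-1}$.
The Cauchy estimate for its derivative of order $m-k+1$, on disks of radius
$1/(6\epsilon)$, shows that the $k$-th term of the sum in \eqref{Eq:defect} is
at most
\[
\epsilon\,(k-1)!\,(m-k)!\,(6\epsilon)^m\le\epsilon\,(m-1)!\,(6\epsilon)^m .
\]
Consequently $|R(t)|\le\eta t$ on $[0,1]$ with $\eta=\epsilon\,m!\,(6\epsilon)^m$.
For $m=1$ we can take $\eta=2\epsilon^2$ instead, because
$R(t)=\Delta_1(x+t\Delta_1(x))-\Delta_1(x)$ and $\Delta_1$ has Lipschitz
constant at most $\epsilon/(1-\epsilon)<2\epsilon$ within distance $\epsilon$
of $x$.

\noindent{\bf 4. Comparison with the flow.}
Let $B$ be the closed ball of radius $2\epsilon$ centered at $x$, and let
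$0\le t\le 1$. By \eqref{Eq:sum}, the trajectory $y(t)=\Phi^t_{X_m}(x)$ exists
and stays in $B$. So does $P(t)$, since $\bigl|\binom tk\bigr|\le1$.
The Lipschitz constant of $X_m$ in $B$ is at most
$2\epsilon/(\frac25-2\epsilon)<\frac12$. Therefore the identity
\[
y(t)-P(t)=\int_0^t\bigl(X_m(y(s))-X_m(P(s))\bigr)\,ds+\int_0^tR(s)\,ds
\]
shows that $E=\max_{[0,1]}|y-P|$ satisfies $E\le\frac12E+\frac12\eta$, that is,
$E\le\eta$. As $P(1)=F(x)$, we obtain \eqref{Eq:order-1} and the first
inequality in \eqref{Eq:order-m}. The second one holds because
$m!\le m(m-1)^{m-1}\le2(m-1)^m$ for $m\ge2$. Finally, $M\ge2$,
$6(M-1)\epsilon\le1/\e$ and $M>c_0/\epsilon$, so \eqref{Eq:order-m} with $m=M$
implies \eqref{Eq:exp}.
\end{proof}

\begin{remark}[The constant in the exponent]
The factorial in \eqref{Eq:order-m} gives twice the exponential rate of
\eqref{Eq:exp} for the same vector field. Indeed, the inequalities
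$M!\le\e\sqrt M\,(M/\e)^M$, $6\epsilon/\delta\le1/(\e(M-1))$ and
$(M/(M-1))^M\le4$ imply
\[
\bigl\|\Phi^1_{X_M}-F\bigr\|_{D_0}\le4\e\sqrt M\,\epsilon\,\e^{-2M}
\le11\sqrt M\,\epsilon\exp(-2c_0\delta/\epsilon).
\]
\end{remark}

\section{Application to maps of finite smoothness\label{Se:smooth}}

Analyticity was used only to bound derivatives, and Lemma~\ref{Le:defect}
involves finitely many of them. In this section $D_0\subset\R^d$ and $D_r$ is
its real $r$-neighbourhood.

\begin{thm}\label{Thm:smooth}
For any $m,d\in\N$ and $\delta>0$ there are $\epsilon_0,C>0$ such that every map
$F\in C^m(D_\delta,\R^d)$ with
$\|F-\id\|_{C^m(D_\delta)}\le\epsilon\le\epsilon_0$ satisfies
\[
\bigl\|\Phi^1_{X_m}-F\bigr\|_{D_0}\le C\epsilon^{m+1}.
\]
\end{thm}

\begin{proof}
The constants in the $O$-terms below depend only on $m$, $d$ and $\delta$, and
$\epsilon_0$ is taken sufficiently small. The formula
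\[
\Delta_{k+1}(z)=\int_0^1\Delta_k'\bigl(z+s\Delta_1(z)\bigr)\,\Delta_1(z)\,ds
\]
shows by induction that $\Delta_k=O(\epsilon^k)$ in
$C^{m-k+1}(D_{\delta-k\epsilon})$ for $1\le k\le m$. In particular,
$X_m=O(\epsilon)$ in $C^1(D_{\delta/2})$.

Let $x\in D_0$. On the interval $I$ we have $P-x=O(\epsilon)$. Moreover,
$P^{(j)}=O(\epsilon^j)$ for $j\ge1$, as $j$ differentiations remove the terms
with $k<j$ from \eqref{Eq:P}. By the chain rule, $(\Delta_k\circ P)^{(m-k+1)}$
is a sum of terms $\Delta_k^{(l)}(P)\bigl[P^{(j_1)},\dots,P^{(j_l)}\bigr]$ with
$j_i\ge1$ and $j_1+\dots+j_l=m-k+1$. Each of them is $O(\epsilon^{m+1})$, so
Lemma~\ref{Le:defect} gives $R=O(\epsilon^{m+1})$ on $[0,1]$.
For these times $P(t)$ and $\Phi^t_{X_m}(x)$ stay in a ball of radius
$O(\epsilon)$ around $x$, where the Lipschitz constant of $X_m$ is less than
$1/2$. The integral identity of Step~4 completes the proof.
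\end{proof}

If $F_\varepsilon$ is a family of class $C^{m+1}$ in $(x,\varepsilon)$ with
$F_0=\id$, the assumption holds near any compact subset of its domain with
$\epsilon=O(|\varepsilon|)$. Hence
$F_\varepsilon=\Phi^1_{X_m}+O(\varepsilon^{m+1})$, which is the error estimate of
\cite[Theorem~1]{GelfreichV26} for the forward scheme \eqref{Eq:X}. In that
paper the analytic theorem depends on this estimate. Here the two results are
independent consequences of Lemma~\ref{Le:defect}.

\section{Conclusions}

The polynomial that defines an interpolating vector field at a point also
follows the trajectory of that point, with a defect equal to a weighted sum of
$m$ interpolation errors. Estimating these errors proves the refined Neishtadt
theorem of Gelfreich and Vieiro, with a sharper dependence on the order $m$.
Like the construction of the vector field, the proof uses only the iterates of
the given map.

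\end{document}
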